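\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}

\title{Timely Status Updating Over Erasure Channels With a Unit Battery: A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An energy harvesting sensor with a unit battery and Poisson energy arrivals is considered, whose status updates cross an erasure channel. Arafa, Yang, Ulukus and Poor have stated that the long-term average {\it age-of-information} (AoI) of this system is minimized by {\it renewal policies}, with or without erasure feedback, and have derived threshold policies in both settings. Here, both settings are treated through one inequality between two functions of a single variable.

With feedback, the inequality is checked by a few lines of algebra. This proves their renewal and threshold theorems together, over all causal policies and without their moment assumption. Without feedback, their renewal theorem is shown to be {\it false} for every erasure probability in $(0,1)$. The same inequality gives its replacement: it is optimal to transmit when the {\it expected} AoI reaches a positive threshold. Their policy remains the best renewal policy, which is proved by completing a square.
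\end{abstract}

\section{Introduction}

A sensor that lives on harvested energy has to decide when to spend it. An update sent soon after the previous one does little for the freshness of the destination's data, while energy that arrives to a full battery is wasted. The {\it age-of-information} (AoI) metric quantifies this tradeoff, see the survey \cite{survey}. Arafa, Yang, Ulukus and Poor \cite{main} study it for a unit battery and an erasure channel. Their central result is the solution of the single source problem \cite[Theorems 1--4]{main}: renewal policies are optimal, and the best of them is described by a threshold.

The argument in \cite{main} has several stages. A genie-aided system reduces the problem to the interval between two successful updates. The resulting ratio is parametrized and minimized by Lagrangian methods. With feedback, two more lemmas lead to the class of {\it threshold-greedy} policies, and the threshold is optimized within that class.

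In this paper, we bound the AoI of an arbitrary policy directly, using one test function (Lemma~\ref{lem:test}). With feedback, the test function is half the square of the excess of the AoI over the threshold. Substituting it proves \cite[Theorems 3 and 4]{main} at once, with optimality over all causal policies (Theorem~\ref{thm:fb}). The entire proof consists of Appendices~\ref{app:test} and~\ref{app:fb}.

Without feedback, we do not prove the renewal theorem \cite[Theorem 1]{main}, because it is false. A sensor that hears nothing from the destination still remembers its own attempts, and it gains by using them. We prove the corrected optimality theorem (Theorem~\ref{thm:nofb}), give a short proof of \cite[Theorem 2]{main} (Theorem~\ref{thm:ren}), and show that every renewal policy is strictly suboptimal (Theorem~\ref{thm:gap}). For completeness, we also derive the multiple source formulas \cite[Theorems 5 and 6]{main}.

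\subsection{Related Works}

The unit battery problem without erasures is solved in \cite{wu, bacinoglu}. The single source results of \cite{main} first appeared in \cite{allerton, isit}. Thresholds on the expected AoI, for an erasure channel without feedback, are due to Bacinoglu and Uysal-Biyikoglu \cite{bacinoglu}, building on \cite{ita}. Reference \cite{bacinoglu} takes this class of policies as its starting point, and gives lower bounds when erasures are present. Our Theorem~\ref{thm:nofb} proves that, for a unit battery, the class contains a policy that is optimal among all causal ones.

Closest to our result with feedback is the work of Pan, Bedewy, Sun and Shroff \cite{pan}. They obtain the threshold-greedy structure for general age penalties and two-way delays, and the recharge time here plays the role of their feedback delay. Their proof reduces the problem to a Markov decision process between successive deliveries, solves its Bellman equation, and shows that the solution is unique. It assumes regenerative policies, and bounded feedback delays and waiting times. For our narrower model, none of these steps or assumptions is needed.

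The principle behind Lemma~\ref{lem:test} is the standard verification argument for controlled piecewise deterministic processes \cite{davis}, used recently for AoI with preemption in \cite{li}. Our contribution is the one-variable form it takes in this model, and the two test functions. We also use the parametrization of ratios in \cite{dinkelbach}, as \cite{main} does, and a fact on thinned renewal processes \cite{yannaros}, whose proof we include.

\section{System Model}

We use the model of \cite{main}, with one source until Section~\ref{sec:multi}. Energy units arrive as a Poisson process of rate one. The battery stores at most one unit, and each update attempt uses one unit. An attempt is erased with probability $q\in(0,1)$, independently of the past, and is otherwise delivered instantly. We write
\begin{align*}
p\triangleq1-q,\qquad c\triangleq q/p,\qquad [z]^+\triangleq\max\{z,0\},
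\end{align*}
and $\tau$ denotes an $\exp(1)$ random variable.

At time $l_0=0$ the battery is empty and the AoI is zero. Let $l_n$ be the time of the $n$th attempt, let $x_n\triangleq l_n-l_{n-1}$, and let $\tau_n$ be the time from $l_{n-1}$ to the next energy arrival. The $\tau_n$'s are i.i.d. $\exp(1)$, and energy causality means $x_n\geq\tau_n$. A {\it policy} is any causal, possibly randomized, choice of such attempt times. There are two settings:
\begin{enumerate}
\item {\it No updating feedback} (noFB). The sensor knows the past energy arrivals and its own past attempts. The attempt times are thus independent of the erasures.
\item {\it Perfect updating feedback} (wFB). The sensor also learns the outcome of each attempt immediately.
\end{enumerate}

The AoI $a(t)$ is the time since the last successful attempt. With $r(T)\triangleq\int_0^Ta(t)dt$, the problem is
\begin{align} \label{eq:problem}
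\rho^{\omega}\triangleq\inf_{\text{policies}}~\limsup_{T\to\infty}\frac{1}{T}\E[r(T)],\quad\omega\in\{\text{noFB},\text{wFB}\}.
\end{align}

Let $s_i$ be the time of the $i$th success, with $s_0=0$. The intervals between successes are called {\it epochs}, and have lengths $y_i\triangleq s_i-s_{i-1}$. A {\it renewal policy} is one with i.i.d. $y_i$'s. By the renewal reward theorem \cite{ross}, its average AoI is $\E[y^2]/(2\E[y])$, or infinity if $\E[y^2]=\infty$. The renewal theorems of \cite{main} assert that every {\it uniformly bounded} policy, i.e., every policy whose inter-update times have bounded second moments, is matched or improved by a renewal policy. We place no moment condition on policies.

\section{The Single Source Case}

Both settings can be described by the {\it expected AoI} $m(t)$. It starts at zero, grows with slope one, and is multiplied at each attempt by a factor $\xi$. With feedback, $\xi$ is the indicator that the attempt is erased, so $m(t)=a(t)$. Without feedback, $\xi=q$, so $m(t)$ is the conditional mean of $a(t)$ given the attempt times. In both settings,
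\begin{align} \label{eq:mean}
\E[\xi]=q,\qquad \E[r(T)]=\E\left[\int_0^Tm(t)dt\right].
\end{align}
The {\it $\theta$-age policy} transmits as soon as the battery is full and $m(t)\geq\theta$. The $0$-age policy is called {\it greedy}.

The following test is proved in Appendix~\ref{app:test}.

\begin{lemma} \label{lem:test}
Let $\lambda\geq0$. Let $V$ be a nondecreasing, continuously differentiable function on $[0,\infty)$ with $V(z)=\frac12z^2+O(1+z)$. With $\xi$ and $\tau$ independent, define
\begin{align} \label{eq:Q}
Q(z)\triangleq\tfrac12\left(1-\E[\xi^2]\right)z^2-p\lambda z+\E[V(\xi z+\tau)].
\end{align}
Suppose that $Q\geq V$, and that for some $\theta\geq0$ we have $V'=0$ on $[0,\theta)$ and $Q=V$ on $[\theta,\infty)$. Then every policy satisfies $\liminf_{T\to\infty}\E[r(T)]/T\geq\lambda$, and the $\theta$-age policy satisfies $\E[r(T)]/T\to\lambda$.
\end{lemma}

Up to a common correction term, $V(z)$ is the value of the state with a full battery and expected AoI $z$, and $Q(z)$ is the value of transmitting from that state. The hypotheses say that waiting loses nothing below $\theta$, and that transmitting loses nothing above it.

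\subsection{No Updating Feedback}

\subsubsection{Optimal Policy: Threshold on the Expected AoI}

We look for $V$ with $V'=[Q']^+$. Writing $\psi$ for $Q'$ and differentiating (\ref{eq:Q}) with $\xi=q$ leads to
\begin{align} \label{eq:psi}
\psi(z)=(1-q^2)z-p\lambda+q\,\E\left[[\psi(qz+\tau)]^+\right],\quad z\geq0.
\end{align}
Let $\mathcal{X}$ be the set of continuous nondecreasing functions $\psi$ on $[0,\infty)$ for which $\psi(z)-z$ is bounded. The next theorem takes the place of \cite[Theorem 1]{main}. Its proof is in Appendix~\ref{app:nofb}.

\begin{theorem} \label{thm:nofb}
For each $\lambda\geq0$, (\ref{eq:psi}) has a unique solution $\psi_\lambda\in\mathcal{X}$. Let $Q_\lambda$ be given by (\ref{eq:Q}) with $V(z)=\int_0^z[\psi_\lambda(u)]^+du$. Then $\rho^{\text{noFB}}$ is the unique $\lambda$ for which $\min_{z\geq0}Q_\lambda(z)=0$. For this $\lambda$, the function $\psi_\lambda$ has a unique zero $\theta>0$, and the $\theta$-age policy is optimal among all policies.
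\end{theorem}

The optimal inter-attempt times are therefore
\begin{align*}
x_n=\max\{\theta-m(l_{n-1}),\tau_n\},
\end{align*}
where $m(l_{n-1})$ is taken just after the attempt. The sensor waits longer when its recent attempts were close together, since the destination is then likely to hold a fresh update. This policy is uniformly bounded because $x_n\leq\theta+\tau_n$.

\subsubsection{Best Renewal Policy: Threshold Structure}

Now let the $x_n$'s be i.i.d. copies of a square integrable random variable $x\geq\tau$, such as a function $x(\tau)$ as in \cite{main}. An epoch is a sum of a geometric number of these copies. Its length $y$ and its area $R\triangleq y^2/2$ thus satisfy
\begin{align} \label{eq:moments}
p\,\E[y]=\E[x],\qquad p\,\E[R]=\tfrac12\E[x^2]+c\,(\E[x])^2.
\end{align}
Let $\mu(\gamma)\triangleq\E[\max\{\gamma,\tau\}]$, which equals $\gamma+e^{-\gamma}$ for $\gamma\geq0$ and $1$ for $\gamma\leq0$. The following theorem is proved in Appendix~\ref{app:ren}.

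\begin{theorem} \label{thm:ren}
For every $\lambda\geq0$, the unique minimizer of $\E[R]-\lambda\E[y]$ over $x\geq\tau$ is $x=\max\{\gamma,\tau\}$, where $\gamma$ is the unique real solution of
\begin{align} \label{eq:gamma}
\gamma+2c\,\mu(\gamma)=\lambda.
\end{align}
Let $\lambda_{\mathrm{ren}}$ be the minimum of $\E[R]/\E[y]$. If $q<\frac12$, it is attained by the threshold $\gamma>0$ that solves
\begin{align*}
e^{-\gamma}-\tfrac12\gamma^2=c\left(\gamma+e^{-\gamma}\right)^2,
\end{align*}
and $\lambda_{\mathrm{ren}}=\frac{1+q}{1-q}\gamma+\frac{2q}{1-q}e^{-\gamma}$. If $q\geq\frac12$, it is attained by the greedy policy, and $\lambda_{\mathrm{ren}}=\frac{1}{1-q}$.
\end{theorem}

This is \cite[Theorem 2]{main}, whose case distinction at $q=\frac12$ refers to the optimal value of $\lambda$.

\subsubsection{Suboptimality of Renewal Policies}

The next result, proved in Appendix~\ref{app:gap}, compares the two theorems above.

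\begin{theorem} \label{thm:gap}
Without feedback, for every $q\in(0,1)$, every renewal policy has average AoI at least $\lambda_{\mathrm{ren}}$, and $\lambda_{\mathrm{ren}}>\rho^{\text{noFB}}$.
\end{theorem}

Since the policy of Theorem~\ref{thm:nofb} is uniformly bounded, this disproves \cite[Theorem 1]{main}. The gap in \cite[Appendix A]{main} is the constraint that makes the genie-aided sensor repeat one rule at every attempt of an epoch. That constraint also excludes policies that consult their own earlier attempt times, which need no genie. The constrained system is therefore not a relaxation of problem (\ref{eq:problem}).

\subsection{Perfect Updating Feedback}

With feedback, the $\gamma$-age policy is exactly the {\it $\gamma$-threshold-greedy} policy of \cite{main}. After a success, it transmits at time $\max\{\gamma,\tau\}$. After a failure, the AoI is already at least $\gamma$, so it transmits as soon as energy arrives. The proof of the next theorem is in Appendix~\ref{app:fb}.

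\begin{theorem} \label{thm:fb}
The value $\rho^{\text{wFB}}$ is the unique solution $\lambda^*\geq0$ of
\begin{align} \label{eq:fb}
e^{-\left(\lambda^*-\frac{q}{1-q}\right)}+\frac{2q-q^2}{2(1-q)^2}=\frac12(\lambda^*)^2.
\end{align}
The threshold-greedy policy with $\gamma^*=\lambda^*-\frac{q}{1-q}>0$ is optimal among all policies. It is a uniformly bounded renewal policy, and no other threshold is optimal.
\end{theorem}

This contains both \cite[Theorems 3 and 4]{main}. The optimality of renewal policies is now a consequence of the solution, so it needs no separate proof.

\section{The Multiple Sources Case} \label{sec:multi}

Let $M$ sources share the sensor, with each attempt serving one source. Without feedback, \cite{main} considers {\it round robin} (RR) scheduling with $x_n=\max\{\gamma,\tau_n\}$. With feedback, it considers {\it maximum-age-first} (MAF) scheduling, in which the source with the largest AoI is first attempted $\max\{\gamma,\tau\}$ time units after the previous success, and then greedily until it succeeds. Both are evaluated in Appendix~\ref{app:multi}.

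\begin{theorem} \label{thm:multi}
Let $\gamma\geq0$, $\mu=\gamma+e^{-\gamma}$ and $\nu=\frac12\gamma^2+(\gamma+1)e^{-\gamma}$. The average AoI of each source is
\begin{align*}
\text{RR:}\quad&\frac{\nu}{\mu}+\left(\frac{M-1}{2}+Mc\right)\mu,\\
\text{MAF:}\quad&\frac{\nu+c\mu+q/p^2}{\mu+c}+\frac{M-1}{2}(\mu+c).
\end{align*}
\end{theorem}

These are \cite[Theorems 5 and 6]{main}. In the arXiv version of the latter, the plus sign before the term $c\mu$ is missing.

\section{Numerical Results}

We first give a counterexample to the optimality of the policy in Theorem~\ref{thm:ren} that does not rely on Theorem~\ref{thm:nofb}. Let $q=\frac12$, for which that policy is greedy and has average AoI $2$. Group the attempts in pairs, and in each pair use
\begin{align*}
x_1=\tau_1,\quad x_2=\tau_2+w,\quad w\triangleq\left[\tfrac12-\tfrac12\tau_1-\tau_2\right]^+.
\end{align*}
This requires no feedback. Let $\bar w\triangleq\E[w]$. If a pair starts with expected AoI $m$, it ends with $\frac14(m+x_1)+\frac12x_2$, so in steady state $\E[m]=1+\frac23\bar w$. The area over the pair is
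\begin{align*}
mx_1+\tfrac12x_1^2+\tfrac12(m+x_1)x_2+\tfrac12x_2^2.
\end{align*}
Using $w(\frac12\tau_1+\tau_2)=\frac12w-w^2$, its mean is $4+2\bar w+\frac13\bar w^2-\frac12\E[w^2]$. The system regenerates whenever the second attempt of a pair succeeds. The average AoI is hence the mean area divided by the mean length $2+\bar w$, namely
\begin{align*}
2-\frac{\frac12\E[w^2]-\frac13\bar w^2}{2+\bar w}<2.
\end{align*}
Here $\bar w=2e^{-1/2}-\frac12e^{-1}-1$ and $\E[w^2]=\frac94-4e^{-1/2}+\frac12e^{-1}$, which gives about $1.9982$.

For comparison, (\ref{eq:fb}) gives $\rho^{\text{wFB}}\approx1.944$ at $q=\frac12$. In general, (\ref{eq:fb}) can be written as $\frac12(\gamma^*)^2-e^{-\gamma^*}=c(1-\gamma^*)$. It follows that $0.9<\gamma^*<1$ for all $q$, which accounts for the nearly constant threshold observed in \cite{main}.

\section{Conclusions}

The single source problem of \cite{main} has been solved over all causal policies by one verification inequality. In both settings, it is optimal to transmit when the battery is full and the sensor's estimate of the AoI has reached a threshold. With feedback, this is the renewal policy of \cite{main}. Without feedback, it is strictly better than every renewal policy.

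We have not obtained a closed form for the threshold without feedback, nor have we addressed optimal scheduling for multiple sources.

\appendix

\subsection{Proof of Lemma~\ref{lem:test}} \label{app:test}

Let $\bar V(z)\triangleq\E[V(z+\tau)]=e^z\int_z^\infty V(u)e^{-u}du$, so that $\bar V'=\bar V-V$. Fix any policy. Let $W(t)$ equal $V(m(t))$ when the battery is full, and $\bar V(m(t))$ when it is empty. Define
\begin{align*}
Y(t)\triangleq W(t)+\int_0^t(m(u)-\lambda)du-\tfrac12m(t)^2+\lambda m(t).
\end{align*}
Between attempts $m'=1$, so the last three terms have a constant sum. Hence $Y$ changes in only three ways. (An arrival and an attempt at the same instant are taken in that order.)
\begin{enumerate}
\item While the battery is empty, $Y$ has slope $(\bar V-V)(m)$, and it jumps by $(V-\bar V)(m)$ when energy arrives. Arrivals have rate one given the past, so these two contributions cancel in expectation.
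\item While the battery is full, $Y$ has slope $V'(m)\geq0$.
\item At an attempt made with $m=z$, $Y$ jumps by
\begin{align*}
\bar V(\xi z)-V(z)+\tfrac12(1-\xi^2)z^2-\lambda(1-\xi)z.
\end{align*}
The conditional mean of this jump is $Q(z)-V(z)\geq0$.
\end{enumerate}
On $[0,T]$ we have $m\leq T$, and there are no more attempts than arrivals, so all these contributions are integrable. Therefore $\E[Y(T)]\geq Y(0)$. The $\theta$-age policy holds a full battery only while $m<\theta$, and transmits only when $m\geq\theta$, so it gives equality.

Now let $A\triangleq\E[r(T)]$. Since $m$ has only downward jumps, $\frac12m(T)^2\leq\int_0^Tm(t)dt$, and (\ref{eq:mean}) gives $\E[m(T)]\leq\sqrt{2A}$. Both $V(z)$ and $\bar V(z)$ are $\frac12z^2+O(1+z)$. Thus, uniformly in $T$,
\begin{align*}
\E[Y(T)]-Y(0)=A-\lambda T+O\big(1+\sqrt A\big).
\end{align*}
The left side is nonnegative for every policy, which gives $\liminf A/T\geq\lambda$. It is zero for the $\theta$-age policy, which gives $A/T\to\lambda$.

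\subsection{Proof of Theorem~\ref{thm:nofb}} \label{app:nofb}

The set $\mathcal{X}$ is complete under the supremum distance. The right side of (\ref{eq:psi}) maps $\mathcal{X}$ into itself, because $|[\psi(u)]^+-u|\leq|\psi(u)-u|$ for $u\geq0$. This map is a contraction with factor $q$, so it has a unique fixed point $\psi_\lambda$. It also preserves order and decreases with $\lambda$. Consequently,
\begin{align} \label{eq:lip}
\psi_\lambda\leq\psi_0,\qquad\sup_z|\psi_\lambda(z)-\psi_{\lambda'}(z)|\leq|\lambda-\lambda'|.
\end{align}

The function $V(z)=\int_0^z[\psi_\lambda(u)]^+du$ has the regularity and growth required by Lemma~\ref{lem:test}. Differentiating (\ref{eq:Q}) gives $Q_\lambda'=\psi_\lambda$. By (\ref{eq:psi}), $\psi_\lambda$ is strictly increasing, and positive for $z>\lambda$. Hence $Q_\lambda$ is strictly convex, with a minimizer $\theta\in[0,\lambda]$ over $z\geq0$, and
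\begin{align} \label{eq:VQ}
V(z)=Q_\lambda(\max\{z,\theta\})-Q_\lambda(\theta).
\end{align}
If $Q_\lambda(\theta)=0$, then (\ref{eq:VQ}) supplies all remaining hypotheses of Lemma~\ref{lem:test}. In that case $\lambda=\rho^{\text{noFB}}$, and the $\theta$-age policy is optimal. In particular, there is at most one such $\lambda$.

To see that there is one, let $F(\lambda)\triangleq\min_{0\leq z\leq\lambda}Q_\lambda(z)$. By (\ref{eq:lip}), $Q_\lambda(z)$ is jointly continuous in $(\lambda,z)$, so $F$ is continuous. We have $F(0)=Q_0(0)>0$, since $\psi_0$ is positive on $(0,\infty)$. For large $\lambda$, (\ref{eq:lip}) gives $F(\lambda)\leq Q_\lambda(1)\leq Q_0(1)-p\lambda<0$. Thus $F$ has a zero.

Finally, suppose that $\theta=0$ at this zero. Then the greedy policy is optimal. Its successes form a Poisson process of rate $p$, so $\lambda=1/p$. Moreover $\psi_\lambda\geq0$, so $\psi_\lambda$ solves
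\begin{align*}
\psi(z)=(1-q^2)z-1+q\,\E[\psi(qz+\tau)].
\end{align*}
By the same contraction argument, the only solution of this equation in $\mathcal{X}$ is $z-1$. This contradicts $\psi_\lambda\geq0$. Hence $\theta>0$ and $\psi_\lambda(\theta)=0$.

\subsection{Proof of Theorem~\ref{thm:ren}} \label{app:ren}

The left side of (\ref{eq:gamma}) is a continuous increasing bijection of the real line, so $\gamma$ is well defined. Write $\mu=\mu(\gamma)$. By (\ref{eq:moments}) and (\ref{eq:gamma}),
\begin{align*}
p\left(\E[R]-\lambda\E[y]\right)={}&\tfrac12\E\left[(x-\gamma)^2\right]+c\left(\E[x]-\mu\right)^2\\
&-\tfrac12\gamma^2-c\mu^2.
\end{align*}
Subject to $x\geq\tau$, the choice $x=\max\{\gamma,\tau\}$ uniquely minimizes the first square, and it makes the second square zero. The minimum is
\begin{align*}
D(\gamma)\triangleq\begin{cases}e^{-\gamma}-\frac12\gamma^2-c(\gamma+e^{-\gamma})^2,&\gamma\geq0,\\1-c-\gamma,&\gamma\leq0.\end{cases}
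\end{align*}
The function $D$ is continuous and strictly decreasing, and has one zero. At that zero, with $\lambda$ given by (\ref{eq:gamma}), we have $\E[R]\geq\lambda\E[y]$ for all $x$, with equality for $x=\max\{\gamma,\tau\}$. So this $\lambda$ is $\lambda_{\mathrm{ren}}$. The zero is positive if and only if $D(0)=1-c>0$, i.e., $q<\frac12$. Otherwise it is $\gamma=1-c\leq0$, which gives $x=\tau$ and $\lambda_{\mathrm{ren}}=1+c=1/p$.

\subsection{Proof of Theorem~\ref{thm:gap}} \label{app:gap}

We first show that i.i.d. $y_i$'s force i.i.d. $x_n$'s (see also \cite{yannaros}). For $v_1,\dots,v_k>1$, let
\begin{align*}
S_l(v_1,\dots,v_k)\triangleq\sum_{0=n_0<n_1<\dots<n_k}~\prod_{j=1}^ke^{-v_j(l_{n_j}-l_{n_{j-1}})},
\end{align*}
and define $S_s$ in the same way from the success times. Any $k$ given attempts all succeed with probability $p^k$, independently of the attempt times, so $\E[S_s]=p^k\E[S_l]$. Since the $y_i$'s are i.i.d., $\E[S_s(v_1,\dots,v_k)]=\prod_j\E[S_s(v_j)]$. Hence
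\begin{align*}
\E[S_l(v_1,\dots,v_k)]=\prod_jg(v_j),\qquad g(v)\triangleq\sum_{n\geq1}\E[e^{-vl_n}].
\end{align*}
Here $g(v)\leq1/v<1$, because $l_n\geq\tau_1+\dots+\tau_n$. By inclusion--exclusion,
\begin{align*}
\prod_{j=1}^ke^{-v_jx_j}=\sum_{b_1,\dots,b_k\geq1}(-1)^{\sum_j(b_j-1)}S_l\big(v_1^{(b_1)},\dots,v_k^{(b_k)}\big),
\end{align*}
where $v^{(b)}$ stands for $v$ listed $b$ times. Indeed, on the right the term of $S_l(v_1,\dots,v_k)$ indexed by $n_1<\dots<n_k$ receives the coefficient $\prod_j(1-1)^{n_j-n_{j-1}-1}$, which vanishes unless $n_j=j$ for all $j$. As $g<1$, the sum converges absolutely in mean, and
\begin{align*}
\E\Big[\prod_je^{-v_jx_j}\Big]=\prod_j\frac{g(v_j)}{1+g(v_j)}.
\end{align*}
By uniqueness of Laplace transforms, the $x_n$'s are i.i.d. Theorem~\ref{thm:ren} now bounds the average AoI below by $\lambda_{\mathrm{ren}}$.

For the strict inequality, let $x=\max\{\gamma,\tau\}$ attain $\lambda_{\mathrm{ren}}$, with $\gamma=0$ in the greedy case. Take $\lambda=\rho^{\text{noFB}}$, and let $V$, $Q=Q_\lambda$ and $\theta>0$ be as in Appendix~\ref{app:nofb}. Let $Z'\triangleq\sum_{k\geq0}q^kx_k'$, where the $x_k'$ are i.i.d. copies of $x$, independent of $\tau$. Set
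\begin{align*}
U\triangleq qZ'+\tau,\qquad Z\triangleq qZ'+x\geq U.
\end{align*}
Then $Z$ has the same law as $Z'$, with mean $\E[x]/p$ and variance $\mathrm{Var}(x)/(1-q^2)$. In particular, the last term of (\ref{eq:Q}), averaged over $z=Z$, equals $\E[V(U)]$. Using (\ref{eq:moments}),
\begin{align*}
\E[Q(Z)-V(U)]&=\tfrac12(1-q^2)\E[Z^2]-p\lambda\E[Z]\\
&=\tfrac12\E[x^2]+c\,(\E[x])^2-\lambda\E[x]\\
&=(\lambda_{\mathrm{ren}}-\lambda)\,\E[x].
\end{align*}
By (\ref{eq:VQ}) and strict convexity, $Q(Z)-V(U)$ is nonnegative, and is positive unless $Z=\max\{U,\theta\}$. It remains to show that this equality fails with positive probability.

If $\gamma>0$, the event $\{\tau<\gamma,\ qZ'>\theta\}$ has positive probability, and on it $Z>U>\theta$. If $\gamma=0$, then $Z$ is distributed as $\sum_{k\geq0}q^k\tau_{k+1}$. A sufficiently late tail of this series is below $\theta/2$ with positive probability, by Markov's inequality. Independently, so is the sum of the finitely many earlier terms. Thus $Z<\theta$ with positive probability. In both cases $\lambda_{\mathrm{ren}}>\lambda$.

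\subsection{Proof of Theorem~\ref{thm:fb}} \label{app:fb}

Equation (\ref{eq:fb}) reads $\frac12\lambda^2-e^{-(\lambda-c)}=c+\frac12c^2$. Its left side increases to infinity on $\lambda\geq0$, and is smaller than its right side at $\lambda=c$. So it has a unique solution $\lambda\geq0$, and $\gamma\triangleq\lambda-c>0$. We apply Lemma~\ref{lem:test} with $\theta=\gamma$ and
\begin{align*}
V(z)\triangleq\tfrac12\left([z-\gamma]^+\right)^2.
\end{align*}
Put $d\triangleq z-\gamma$. Then $\E[V(z+\tau)]$ equals $1+d+\frac12d^2$ for $d\geq0$, and $e^d$ for $d<0$. By (\ref{eq:fb}), we also have $\frac12z^2-\lambda z+e^{-\gamma}=\frac12d^2-c(1+d)$. Therefore
\begin{align*}
Q(z)&=p\left(\tfrac12z^2-\lambda z+e^{-\gamma}\right)+q\,\E[V(z+\tau)]\\
&=\begin{cases}\frac12d^2,&d\geq0,\\\frac p2d^2+q\left(e^d-1-d\right),&d<0.\end{cases}
\end{align*}
So $Q=V$ for $z\geq\gamma$, and $Q>0=V$ for $z<\gamma$. By Lemma~\ref{lem:test}, $\rho^{\text{wFB}}=\lambda$ and the $\gamma$-age policy is optimal.

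Under a threshold-greedy policy with any threshold $\tilde\gamma\geq0$, each success leaves an empty battery and zero AoI. The epochs are thus i.i.d., with $y=X+G$. Here $X=\max\{\tilde\gamma,\tau\}$, and the retransmission time $G$ is independent of $X$. It is zero with probability $p$ and otherwise exponential with rate $p$, so
\begin{align} \label{eq:G}
\E[G]=c,\qquad\E[G^2]=2q/p^2.
\end{align}
The policy is therefore a uniformly bounded renewal policy. Also, $\E[\frac12y^2-\lambda y]$ equals $\frac12\E[(X-\gamma)^2]$ plus a constant. This is minimized only at $\tilde\gamma=\gamma$, where it is zero, so no other threshold is optimal.

\subsection{Proof of Theorem~\ref{thm:multi}} \label{app:multi}

If $y$ is a sum of $N$ i.i.d. copies of $\alpha$, with $N$ independent of them, then
\begin{align*}
\frac{\E[y^2]}{2\E[y]}=\frac{\E[\alpha^2]}{2\E[\alpha]}+\frac{\E[N(N-1)]}{2\E[N]}\,\E[\alpha].
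\end{align*}
Under both policies, the epochs of a source after its first success are i.i.d. and of this form. Note that $\max\{\gamma,\tau\}$ has mean $\mu$ and second moment $2\nu$.

For RR, $\alpha=\max\{\gamma,\tau\}$, and $N$ is $M$ times a geometric variable with mean $1/p$. The coefficient of $\E[\alpha]$ is then $\frac{M-1}{2}+Mc$. For MAF, the sources succeed in a fixed cyclic order, so $N=M$ and $\alpha=\max\{\gamma,\tau\}+G$. By (\ref{eq:G}), $\E[\alpha]=\mu+c$ and $\frac12\E[\alpha^2]=\nu+c\mu+q/p^2$. Substituting gives both formulas.

\end{document}
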